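\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Void}[Theorem]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\eL}{{}_{\varepsilon}\mathcal{L}}
\newcommand{\eO}{{}_{\varepsilon}O}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\sq}[4]{\begin{array}{ccc}#1&\lra&#2\\
\downarrow&&\downarrow\\ #3&\lra&#4\end{array}}

\begin{document}
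\title[Hermitian $K$-theory of the integers: a short proof]{Hermitian $K$-theory of the integers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berrick and Karoubi described the $2$-completed Hermitian $K$-theory of $\Z[1/2]$ as the fiber product of the theories of $\R$ and $\F_3$ over that of $\C$. We deduce this from its counterpart in algebraic $K$-theory and Karoubi's fundamental theorem by a connectivity argument of a few lines. The only further arithmetic required is the Euclidean algorithm and the Witt group of $\Z[1/2]$. Their computation of the Hermitian $K$-groups follows, and their homotopy fixed point theorem is then read off from that computation, without first being proved for any field.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In \cite{BK}, Berrick and Karoubi showed that, for $\e=\pm1$, the square
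\begin{equation}\label{BKsquare}
\sq{B\eO(\Z')^+_\#}{B\eO(\R)_\#}{B\eO(\F_3)^+_\#}{B\eO(\C)_\#}
\end{equation}
is homotopy cartesian. In this diagram $\Z'=\Z[1/2]$, the groups ${}_1O$ and ${}_{-1}O$ are the infinite split orthogonal and symplectic groups, $\R$ and $\C$ carry their usual topology, $\#$ stands for $2$-adic completion, and the lower map is the Brauer lift. From the square they obtained the Hermitian $K$-groups of $\Z'$ modulo odd torsion. They also proved that the Hermitian $K$-theory of $\Z'$ is $2$-adically the homotopy fixed point set of duality acting on its algebraic $K$-theory.

This paper gives short proofs of all three results. We start where they did, from the corresponding square for the general linear group and from Karoubi's fundamental theorem. The first makes the obstruction to \eqref{BKsquare} invisible to mod $2$ algebraic $K$-theory. The second then says that shifting the duality suspends the obstruction. An elementary calculation shows that the obstruction is connective for every shift, and so it has to vanish.

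\section{Background}

The square for the general linear group goes back to B\"okstedt \cite{Bok}. Dwyer and Friedlander \cite{DF} related it to the Lichtenbaum--Quillen conjecture, and it is cartesian by work of Rognes and Weibel \cite{RW}, \cite{W} based on that of Voevodsky.

The passage to Hermitian $K$-theory in \cite{BK} is by Karoubi induction, which is formulated there for a ring homomorphism. The fiber product must therefore be realized by a ring. This calls for excision and homotopy invariance in Hermitian $K$-theory with finite coefficients, and for a discontinuous automorphism of $\C$. The induction starts from a full computation of $\pi_0$ and $\pi_1$, including spinor norms, and a separate rational argument invokes Borel's work on arithmetic groups. The fixed point theorem is then proved for each of $\C$, $\F_3$ and $\R$, the last by means of Fredholm operators. These methods are extended to totally real $2$-regular fields in \cite{BKO}.

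Two later approaches rest on motivic homotopy theory. Berrick, Karoubi, Schlichting and {\O}stv{\ae}r \cite{BKSO}, building on Hu, Kriz and Ormsby \cite{HKO}, prove the fixed point theorem for a large class of schemes; one can then obtain \eqref{BKsquare} by taking homotopy fixed points. Bachmann and {\O}stv{\ae}r \cite{BO} establish such a square for every cellular motivic spectrum.

Closest to our argument is the comparison method based on Schlichting's fibration $K_{h\Z/2}\to\GW\to L$, whose last term represents Balmer's triangular Witt groups \cite[Theorem 7.6]{Sch}. It is applied to rigidity in \cite[\S3]{BKSO}, and developed much further in \cite{CIII}. Our Theorem \ref{induction}, which is a form of Karoubi induction, also follows from that fibration. However, Schlichting derives the fibration from the fundamental theorem, by way of products, the inversion of an element $\eta$, and Tate spectra. We use the fundamental theorem directly, and need neither these constructions nor any theorem on triangular Witt groups.

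The use of the $3$-adic integers to obtain the Brauer lift is taken from \cite{Mit} and \cite{BK}. The matrix reduction in Section \ref{low} is of a classical kind; far more general results on orthogonal groups are in \cite{Bass}. The tower in Section \ref{fixed} is Kobal's Karoubi tower \cite{Kob}, and its motivic counterpart appears in \cite{RSO} and \cite{Heard}. We have not seen elsewhere the observation that the computation of the groups of $\Z'$ already forces the completed tower to have contractible limit.

\section{Main results}\label{main}

All rings are commutative $\Z'$-algebras with trivial involution. They are discrete, except for $\R$ and $\C$. As in \cite{BK}, we write $\eO_{n,n}(A)$ for the isometry group of the $\e$-symmetric hyperbolic form of rank $2n$ over $A$, and $\eO(A)$ for the union of these groups. The Hermitian $K$-theory space is
\[
\eL(A)\simeq{}_\e L_0(A)\times B\eO(A)^+,
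\]
where ${}_\e L_0(A)$ is the Grothendieck group of nondegenerate $\e$-symmetric forms. Its homotopy groups are ${}_\e L_i(A)$. We let $K(A)$ be the connective $K$-theory spectrum, and $\mathcal K(A)$ its infinite loop space. To complete an infinite loop space is to complete the associated connective spectrum; thus $\pi_0$ is completed too, in accordance with \cite{BK}.

Fix an embedding of the $3$-adic integers $\Z_3$ in $\C$. We shall work with two commuting squares of rings:
\[
S:\quad\sq{\Z'}{\R}{\Z_3}{\C}\qquad\qquad
S':\quad\sq{\Z_3}{\F_3}{\F_3}{\F_3}
\]
Our input from algebraic $K$-theory, which is also input to \cite{BK}, is as follows.

\begin{Theorem}\label{Kinput}
The squares of spectra $K(S)_\#$ and $K(S')_\#$ are homotopy cartesian.
\end{Theorem}

For $S'$ this says that $K(\Z_3)_\#\to K(\F_3)_\#$ is an equivalence, which is the rigidity theorem of Suslin \cite{Sus} and Gabber \cite{Gab}. Under that equivalence $K(S)_\#$ is B\"okstedt's square \cite{Mit}, and the assertion is the result of \cite{DF}, \cite{RW}, \cite{W} recalled above. See also \cite[Theorem 1.1]{HO} and \cite[Appendix A]{BKO}.

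We prove the following three theorems of Berrick and Karoubi.

\begin{ThmA}
Let $\e=\pm1$. The map $\eL(\Z_3)_\#\to\eL(\F_3)_\#$ is a homotopy equivalence. The square
\[
\sq{\eL(\Z')_\#}{\eL(\R)_\#}{\eL(\F_3)_\#}{\eL(\C)_\#}
\]
thereby obtained from $S$ is homotopy cartesian, and its lower map is the Brauer lift.
\end{ThmA}

\begin{ThmB}
The groups ${}_\e L_i(\Z')$ are finitely generated. One has ${}_{-1}L_0(\Z')\cong\Z$ and ${}_1L_0(\Z')\cong\Z\oplus\Z\oplus\Z/2$. For $i>0$, their quotients by odd torsion are given by the following table, in which $2^t$ is the largest power of $2$ dividing $i+1$.
{\small
\[
\begin{array}{c|cccccccc}
i\bmod 8&0&1&2&3&4&5&6&7\\ \hline
\e=-1&0&0&\Z&\Z/16&\Z/2&\Z/2&\Z&\Z/2^{t+1}\\
\e=1&\Z\oplus\Z/2&(\Z/2)^3&(\Z/2)^2&\Z/8&\Z&0&0&\Z/2^{t+1}
\end{array}
\]}
\end{ThmB}

Write ${}_\e\Z/2$ for the action on $\mathcal K(\Z')$ that comes from sending a matrix to the inverse of its adjoint for the $\e$-hyperbolic form.

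\begin{ThmC}
For $\e=\pm1$, the natural map induces a homotopy equivalence
\[
\eL(\Z')_\#\lra\bigl(\mathcal K(\Z')^{h({}_\e\Z/2)}\bigr)_\# .
\]
\end{ThmC}

\textit{Plan of the proofs.} Section \ref{ind} reduces Theorem A to a statement about four abelian groups attached to each ring. Section \ref{low} verifies that statement, and Section \ref{proofA} draws the conclusion. Theorem B is deduced in Section \ref{comp} with the help of two results also used in \cite{BK}: Quillen's finite generation theorem and Friedlander's computation for finite fields. Section \ref{fixed} deduces Theorem C.

\section{The induction method}\label{ind}

We use Karoubi's fundamental theorem \cite{Kar} in the form given to it by Schlichting \cite[Theorem 6.1 and Appendix A]{Sch}; see also \cite{CII}.

\begin{Theorem}[Fundamental theorem]\label{fund}
There are functors $\GW^n$ from rings to spectra, depending only on the class of the integer $n$ modulo $4$, with
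\[
\Omega^\infty\GW^0={}_1\mathcal L,\qquad\Omega^\infty\GW^2={}_{-1}\mathcal L,
\]
and cofiber sequences of functors
\begin{equation}\label{Bott}
\GW^n\overset{F}{\lra}K\overset{H}{\lra}\GW^{n+1}.
\end{equation}
Up to sign, $F$ is the forgetful map and $H$ is the hyperbolic map.
\end{Theorem}

Thus for odd $n$ the spectrum $\GW^n$ is both the cofiber of a forgetful map and the fiber of a hyperbolic map. This is Karoubi's equivalence ${}_\e\mathcal V\simeq\Omega\,{}_{-\e}\mathcal U$, as used in \cite{BK}. For $A=\R$ or $\C$, each functor is evaluated on the simplicial ring of continuous functions $\Delta^\bullet\to A$ and then realized. This preserves cofiber sequences and gives the usual topological theories in nonnegative degrees \cite[\S10]{Sch}. In particular, \eqref{Bott} may be applied to the square $S$.

Put $\GW^n_i=\pi_i\GW^n$, and define
\[
W^n(A)=\Coker\bigl[K_0(A)\lra\GW^n_0(A)\bigr].
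\]
Since $K$ is connective, the exact sequence
\begin{equation}\label{les}
K_i\lra\GW^n_i\lra\GW^{n-1}_{i-1}\lra K_{i-1}\lra\GW^n_{i-1}
\end{equation}
gives $W^n\cong\GW^{n-1}_{-1}\cong\GW^{n-2}_{-2}\cong\cdots$. So there are natural isomorphisms
\begin{equation}\label{neg}
\GW^n_i(A)\cong W^{n-i}(A)\qquad(i<0).
\end{equation}
(Compare \cite[Proposition 6.3]{Sch}.) Call a commuting square of abelian groups \emph{exact} if it is both a pull-back and a push-out.

\begin{Theorem}\label{induction}
Let $Q$ be a commuting square of rings. If $K(Q)_\#$ is homotopy cartesian and $W^n(Q)$ is exact for all $n$, then $\GW^n(Q)_\#$ is homotopy cartesian for all $n$.
\end{Theorem}

\begin{proof}
Let $T^n$ be the total cofiber of $\GW^n(Q)$, that is, the cofiber of the map from the homotopy push-out to the last corner. We must show that $T^n/2$ is contractible. By \eqref{neg}, the square $\GW^n_i(Q)$ is exact for all $i<0$, so every $T^n$ is connective. The total cofiber of $K(Q)$ vanishes mod $2$, so \eqref{Bott} gives $T^{n+1}/2\simeq\Sigma T^n/2$. Hence
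\[
T^n/2\simeq\Sigma^k\,T^{n-k}/2
\]
has no homotopy below degree $k$, and $k$ is arbitrary.
\end{proof}

\section{Low-dimensional checks}\label{low}

We show that $W^n(S)$ and $W^n(S')$ are exact for $n=2$, $0$ and $\pm1$. Throughout this section $A$ is one of $\Z'$, $\Z_3$, $\F_3$, $\R$, $\C$. Each is a Euclidean domain, and so has $K_0(A)=\Z$.

\begin{Void}\label{two}
\textbf{The case $n=2$.} Every nondegenerate alternating form over a principal ideal domain is hyperbolic \cite[I, \S3]{MH}. Thus ${}_{-1}L_0(A)\cong\Z$ and $W^2(A)=0$.
\end{Void}

\begin{Void}\label{zero}
\textbf{The case $n=0$.} Here $W^0$ is the classical Witt group $W$. By Hensel's lemma $W(\Z_3)\cong W(\F_3)$, which settles $S'$. The groups $W(\R)=\Z$, $W(\F_3)=\Z/4$ and $W(\C)=\Z/2$ are generated by $\langle1\rangle$. For $S$ we therefore need the map
\[
W(\Z')\lra\{(a,b)\in\Z\oplus\Z/4\mid a\equiv b\bmod2\}
\]
to be bijective. The target is $\Z\oplus\Z/2$, with generators $(1,1)$ and $(0,2)$.

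Recall from \cite[IV, \S\S2--3]{MH} the exact sequence of residues
\[
0\lra\Z\langle1\rangle\lra W(\Q)\lra\bigoplus\nolimits_pW(\F_p)\lra0,
\]
and that $W(\Z')$ is the subgroup of $W(\Q)$ on which the residues at odd primes vanish. The residue of $\langle2\rangle$ generates $W(\F_2)$. Hence $W(\Z')$ is generated by $\langle1\rangle$ and $\delta=\langle1\rangle-\langle2\rangle$, and $2\delta=0$ because $2x^2+2y^2=(x+y)^2+(x-y)^2$. Since $2=-1$ in $\F_3$, these generators map to $(1,1)$ and $(0,2)$. This proves the bijectivity.
\end{Void}

For odd $n$ we need the groups ${}_\e W_1(A)=\Coker[K_1(A)\to{}_\e L_1(A)]$.

\begin{Lemma}\label{Euclid}
The group ${}_{-1}W_1(A)$ is zero, and the determinant is an isomorphism from ${}_1W_1(A)$ to $\{\pm1\}$.
\end{Lemma}

\begin{proof}
Let $e_1,f_1,\dots,e_n,f_n$ be the hyperbolic basis, with $\langle e_i,f_i\rangle=1$. Let $G\subseteq\eO_{n,n}(A)$ be generated by the hyperbolic image of $\GL_n(A)$ and the isometry groups $\eO_{1,1}(A)$ of the planes $Ae_i\oplus Af_i$. It contains the switches $s_i\colon e_i\mapsto f_i,\ f_i\mapsto\e e_i$.

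We claim that $G=\eO_{n,n}(A)$. Given an isometry $g$, we use $G$ to move the pair $v=ge_1$, $w=gf_1$ to $e_1,f_1$; induction on $n$ then proves the claim. Write $v=\sum(x_ie_i+y_if_i)$. We first make every $y_i$ zero. If $\e=-1$, this is done by $\mathrm{SL}_2(A)$ in each plane. If $\e=1$, use $\GL_n(A)$ to make $x_i=0$ for $i>1$. Then $2x_1y_1=\langle v,v\rangle=0$, so $v$ has a zero coordinate in every plane, and switches suffice. Now $\GL_n(A)$ moves the unimodular vector $v$ to $e_1$, after which $w$ has $f_1$-coordinate $1$. The element of $\GL_n(A)$ acting by
\[
e_j\mapsto e_j+c_je_1\quad(j>1),\qquad f_1\mapsto f_1-\sum\nolimits_{j>1}c_jf_j,
\]
and fixing the other basis vectors, clears the $f_j$-coordinates of $w$ for $j>1$ when the $c_j$ are suitably chosen. It leaves the $e_j$-coordinates for $j>1$ unchanged. Apply $s_2\cdots s_n$ and clear again. Now $v,w$ is a hyperbolic basis of the first plane, and $\eO_{1,1}(A)$ moves it to $e_1,f_1$.

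In the discrete and topological cases alike, ${}_\e W_1(A)$ is an abelian quotient of $\eO(A)$ in which $\GL(A)$ dies. By the claim it is generated by the image of $\eO_{1,1}(A)$.

For $\e=1$, an isometry of the plane permutes its two isotropic lines, so ${}_1O_{1,1}(A)$ is generated by $\GL_1(A)$ and $s_1$. The determinant is well defined on ${}_1W_1(A)$, and $s_1$ has order $2$ and determinant $-1$. This gives the second assertion.

For $\e=-1$, consider the transvections $t_p(a)\colon z\mapsto z+a\langle p,z\rangle p$. For $p=e_1$, $e_2$, $e_1\pm e_2$ they are conjugate under $\GL_2(A)$, and so have the same class $c(a)\in{}_{-1}W_1(A)$, additive in $a$. The identity
\[
t_{e_1+e_2}(a)\,t_{e_1-e_2}(a)=t_{e_1}(2a)\,t_{e_2}(2a)
\]
gives $c(2a)=2c(2a)$. As $2$ is a unit in $A$, we get $c=0$. By the Euclidean algorithm, the conjugates of the $t_{e_1}(a)$ in ${}_{-1}O_{1,1}(A)=\mathrm{SL}_2(A)$ generate that group.
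\end{proof}

\begin{Void}\label{odd}
\textbf{The cases $n=\pm1$.} The hyperbolic map $K_0(A)\to{}_\e L_0(A)$ doubles the rank, and so is injective. From \eqref{les} with $i=1$ we obtain natural isomorphisms
\[
\GW^1_0(A)\cong{}_{-1}W_1(A)=0,\qquad\GW^{-1}_0(A)\cong{}_1W_1(A)\cong\{\pm1\}.
\]
Every map in $S$ or $S'$ thus induces an isomorphism on $\GW^{\pm1}_0$ and on $K_0$, hence on $W^{\pm1}$. A square of isomorphisms is exact. We note for later use that $W^{\pm1}(A)$ has order at most $2$.
\end{Void}

\section{The homotopy cartesian square of Theorem A}\label{proofA}

\begin{Void}
\textbf{The square is cartesian.} By Theorem \ref{Kinput} and Section \ref{low}, Theorem \ref{induction} applies to $S$ and to $S'$. So, for every $n$, the square $\GW^n(S)_\#$ is homotopy cartesian and $\GW^n(\Z_3)_\#\to\GW^n(\F_3)_\#$ is an equivalence. For our five rings the negative homotopy groups of $\GW^n(A)$ are finitely generated, by \eqref{neg} and Section \ref{low}. Completion therefore commutes with passage to the connective cover. Applying $\Omega^\infty$ for $n=0$ and $n=2$ gives the equivalence and the cartesian square of Theorem A.

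Since ${}_\e L_0(\R)\to{}_\e L_0(\C)$ is onto, the associated square of connective spectra is homotopy cartesian as well.
\end{Void}

\begin{Void}
\textbf{The lower map is the Brauer lift.} On $\pi_0$ it is given by rank, so we consider identity components. Extend the embedding of $\Z_3$ in $\C$ to $\overline{\Q}_3$, and embed $\overline{\F}_3^{\,\times}$ in $\C^\times$ by Teichm\"uller representatives. The Brauer character of the standard representation of $G_n=\eO_{n,n}(\F_3)$ is the character of a virtual complex representation, orthogonal if $\e=1$ and symplectic if $\e=-1$ \cite[Appendix]{QAdams}. By definition \cite{F}, the Brauer lift classifies the reduced classes of these representations.

Let $Y=B\eO(\C)_\#$. A map $B\eO(\F_3)^+_\#\to Y$ is determined up to homotopy by its restrictions to the $BG_n$, because the groups $[BG_n,\Omega Y]$ are compact and so have no $\lim^1$. By transfer, it is determined by its restrictions to Sylow $2$-subgroups $P\subseteq G_n$. Now $\eO_{n,n}(\Z_3)\to G_n$ is onto with pro-$3$ kernel, so $P$ lifts by the Schur--Zassenhaus theorem. On $BP$, our map classifies the resulting representation
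\[
P\lra\eO_{n,n}(\Z_3)\lra\eO_{n,n}(\C).
\]
Its eigenvalues are $2$-power roots of unity, hence the Teichm\"uller lifts of their reductions. Its character is therefore the Brauer character. Virtual orthogonal and symplectic representations are determined by their characters, so the two maps agree. This completes the proof of Theorem A.\qed
\end{Void}

\section{The groups modulo odd torsion}\label{comp}

We prove Theorem B. The groups $K_i(\Z')$ are finitely generated, by \cite{Qfg} and localization. So are the groups $\GW^n_{-1}(\Z')$. Induction on $i$ in \eqref{les} shows that all $\GW^n_i(\Z')$ are finitely generated.

For $i=0$, the symplectic group is given in \ref{two}. The group ${}_1L_0(\Z')$ is an extension of $W(\Z')\cong\Z\oplus\Z/2$ by $\Z$, and it splits because the relation $2\delta=0$ of \ref{zero} already holds in ${}_1L_0(\Z')$.

For $i>0$ it suffices to find the completed groups, and in the rest of this section all spaces and groups are $2$-completed. We use Bott periodicity, and the fact that for $i\equiv3\pmod4$ the $2$-primary part of $3^{(i+1)/2}-1$ is $2^{t+1}$.

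\smallskip
\noindent$\e=1$\textbf{.}\quad The map $B{}_1O(\R)\to B{}_1O(\C)$ is the sum map $BO\times BO\to BO$, which has a section. Theorem A thus gives
\[
{}_1L_i(\Z')\cong\pi_iBO\oplus{}_1L_i(\F_3).
\]
By Friedlander \cite{F}, for $i\equiv0,\dots,7\pmod 8$ the last summand is
\[
\Z/2,\quad(\Z/2)^2,\quad\Z/2,\quad\Z/8,\quad0,\quad0,\quad0,\quad\Z/2^{t+1}.
\]
This yields the orthogonal row of the table.

\smallskip
\noindent$\e=-1$\textbf{.}\quad By \cite{F}, the Brauer lift identifies $B\Sp(\F_3)^+$ with the homotopy fiber of $\psi^3-1$ on $B\Sp$. Since $B{}_{-1}O(\R)\simeq BU$, Theorem A gives a homotopy fibration
\begin{equation}\label{fibn}
B\Sp(\Z')^+\lra BU\overset{\theta}{\lra}B\Sp,\qquad\theta=(\psi^3-1)\circ h,
\end{equation}
where $h$ is induced by $U\subset\Sp$. The group $\pi_jB\Sp$ is free of rank one for $j\equiv0,4$, is $\Z/2$ for $j\equiv5,6$, and is zero for the other residues modulo $8$.

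On $\pi_j$, the map $h$ is an isomorphism for $j\equiv0$ and has image of index $2$ for $j\equiv4$. In both cases $\psi^3$ is multiplication by $3^{j/2}$. So, with $j=i+1$, the map $\theta_*$ is injective in these degrees, with cokernel $\Z/2^{t+1}$ for $j\equiv0$ and $\Z/16$ for $j\equiv4$. In all other degrees $\theta_*=0$, because the automorphism $\psi^3$ of $\Z/2$ is the identity. The exact homotopy sequence of \eqref{fibn} now yields the symplectic row, with no extension problems.\qed

\smallskip
We record one more consequence of \eqref{fibn}.

\begin{Lemma}\label{forget}
For $j>0$ with $j\equiv2\pmod8$, the forgetful map ${}_{-1}L_j(\Z')_\#\to K_j(\Z')_\#$ is nonzero.
\end{Lemma}

\begin{proof}
By \eqref{fibn}, the source maps isomorphically to $\pi_jBU_\#$. The forgetful map for $\R$ is realification, which maps this group onto $\pi_jBO=\Z/2$. The lemma follows by naturality.
\end{proof}

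\section{Homotopy fixed points}\label{fixed}

In this section the ring is $\Z'$, and we omit it from the notation for spectra. We first recall how \eqref{Bott} is constructed in \cite[\S\S4, 6]{Sch}. One has $\GW^n=\GW(\mathcal C^n)$, where $\mathcal C^n$ is the category of bounded complexes of finitely generated projective modules, with duality $\mathrm{Hom}(-,\Z'[n])$. Let $\mathcal M^n$ be the category of arrows in $\mathcal C^n$, with duality $f\mapsto f^*$. The functors $X\mapsto\mathrm{id}_X$ and $f\mapsto\mathrm{Cone}(f)$ preserve duality, and the sequence
\begin{equation}\label{cats}
\mathcal C^n\lra\mathcal M^n\lra\mathcal C^{n+1}
\end{equation}
induces cofiber sequences on $\GW$ and on $K$. Taking the source of an arrow gives an equivalence $\GW(\mathcal M^n)\simeq K$, and \eqref{Bott} results.

For any such category, duality acts on its $K$-theory and there is a natural map $\GW\to K^{h\Z/2}$ \cite[\S7]{Sch}. For $\mathcal C^0$ and $\mathcal C^2$ the actions are ${}_1\Z/2$ and ${}_{-1}\Z/2$ respectively; see \cite[3.1]{BKSO}. Let $\Phi^n$ be the homotopy fiber of $\GW^n\to K(\mathcal C^n)^{h\Z/2}$. The boundary maps of \eqref{Bott} form the Karoubi tower
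\[
\cdots\lra\Omega^2\GW^{n+2}\lra\Omega\GW^{n+1}\lra\GW^n.
\]
Its relation to homotopy fixed points goes back to Kobal \cite{Kob}. We include a proof of what we need.

\begin{Lemma}\label{tower}
$\Phi^n\simeq\holim_k\Omega^k\GW^{n+k}$.
\end{Lemma}

\begin{proof}
The boundary maps arising from \eqref{cats} give a tower of fiber sequences
\[
\Omega^k\Phi^{n+k}\lra\Omega^k\GW^{n+k}\lra\bigl(\Omega^kK(\mathcal C^{n+k})\bigr)^{h\Z/2}.
\]
By additivity, the sources of $f$ and $f^*$ identify $K(\mathcal M^n)$ with $K\times K$, the action interchanging the factors. So taking the source identifies $K(\mathcal M^n)^{h\Z/2}$ with $K$, just as it does $\GW(\mathcal M^n)$. The natural map is therefore an equivalence for $\mathcal M^n$. It follows that the left-hand tower consists of equivalences, and has limit $\Phi^n$.

If we forget the action, $K(\mathcal C^n)\to K(\mathcal M^n)$ is split injective, again by taking the source. The maps in the tower $\Omega^kK(\mathcal C^{n+k})$ are thus zero on homotopy groups, and its limit is contractible. Homotopy fixed points commute with homotopy limits, so the right-hand tower also has contractible limit.
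\end{proof}

\begin{proof}[Proof of Theorem C]
We first show that $\Phi^n_\#\simeq\holim_k\Omega^k\GW^{n+k}_\#$ is contractible. Fix $i\in\Z$ and put $d=n-i$. Applying $\pi_i$ gives the tower of groups
\[
G_j=(\GW^{j+d}_j)_\#\qquad(j\geq i).
\]
They are finitely generated over the $2$-adic integers $\Z_\#$, so $\lim^1G_j=0$. Theorem B identifies a cofinal family of terms for each value of $d$:
\[
\begin{array}{ccl}
d\bmod4&j\bmod8&G_j\quad(j>0)\\ \hline
1&1&{}_{-1}L_j(\Z')_\#=0\\
2&6&{}_{1}L_j(\Z')_\#=0\\
3&5&{}_{1}L_j(\Z')_\#=0\\
0&2&{}_{-1}L_j(\Z')_\#\cong\Z_\#
\end{array}
\]
In the first three cases $\lim G_j=0$. In the last, the image of $G_{j+1}\to G_j$ is the kernel of the forgetful map, by \eqref{les}. By Lemma \ref{forget} it is a proper submodule of $\Z_\#$, and so lies in $2G_j$. Hence $G_{j+8r}$ maps into $2^rG_j$, and again the limit is zero. So $\Phi^n_\#$ is contractible; equivalently, the homotopy groups of $\Phi^n$ are uniquely $2$-divisible.

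Finally, take $n=0$ or $2$ and pass to connective covers in $\GW^n\to K(\mathcal C^n)^{h\Z/2}$. The new fiber has the homotopy groups of $\Phi^n$ in nonnegative degrees, the kernel of $\pi_{-1}\Phi^n\to\GW^n_{-1}$ in degree $-1$, and nothing below. That kernel is all of $\pi_{-1}\Phi^n$, because $\GW^n_{-1}\cong W^{n+1}$ has order at most $2$ by \ref{odd}. The new fiber therefore also vanishes on completion, which is Theorem C.
\end{proof}

\end{document}
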